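# From hive polytopes back to Littlewood–Richardson coefficients: positivity of the polynomials $R_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquereaux and Zuber wrote the volume of an SU($n$) hive polytope as a local average of Littlewood–Richardson coefficients, with weights encoded in a polynomial $R_n$, and asked whether this relation can be inverted. We prove that $R_n$ is strictly positive on SU($n$) for every $n$. As a result, every Littlewood–Richardson coefficient is obtained from the neighbouring volumes by one exponentially decaying kernel, with no genericity assumption on the weights. We bound $R_n$ from below by an explicit and asymptotically sharp quantity, and show that for large $n$ its minimum is reached exactly on the Coxeter class.

## Introduction

In [5], Coquereaux and Zuber studied the function $\mathcal J_n$ that gives both the volume of hive polytopes and, up to simple factors, the density in the randomized Horn problem. Their Theorem 1 expresses $\mathcal J_n$, at weights shifted by the Weyl vector $\rho$, as a finite linear combination of Littlewood–Richardson (LR) coefficients. This combination is a convolution whose symbol is a trigonometric polynomial $R_n$. They asked for the inverse relation.

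Their theorem was extended to all compact semisimple Lie algebras in [4]. Etingof and Rains [8] proved that the character coefficients of $R_n$ are non-negative, which does not determine the sign of its values. The closest work to ours is McSwiggen's [11], which builds on box spline deconvolution [6, 7]. It recovers the multiplicities from $\mathcal J_n$ by a differential operator followed by a limit, by an algorithm, and by an integral formula. It also gives a finite-difference formula for triples far enough from a hyperplane arrangement.

The aim of this paper is to invert the convolution itself, by a summable kernel valid for all triples. This is possible precisely when $R_n$ has no zero on SU($n$). In spline theory that property is called correctness of cardinal interpolation, and it was established in rank two in [2]. The polynomials $R_n$ are known explicitly for $n\le7$ [5, 3]. To our knowledge their non-vanishing was open for general $n$.

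Our results are as follows.

- For every $n$ one has $R_n\ge L_n/10$, where $L_n>0$ is the explicit number (4). See Theorem 1.
- The first relation of [5] therefore has a unique summable inverse kernel. It decays exponentially on a scale polynomial in $n$, and it cannot have finite support for $n\ge4$. The second relation of [5], which is distinct for even $n$, has no summable inverse. See Theorem 2.
- For large $n$ the minimum of $R_n$ is reached exactly on the Coxeter class, and equals $L_n(1+O(n^{-2}))$. See Theorem 3. The Coxeter class is also minimizing for $n\le5$. We have not located the minimum for the finitely many remaining $n$.

In sec. 1 we collect the formulae that we need. Section 2 proves positivity, sec. 3 derives the inverse relation, and sec. 4 locates the minimum. The last section looks at low values of $n$.

## 1. The volume function and the polynomials $R_n$

### 1.1 Notations

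We take $n\ge3$, the case $n=2$ being trivial since $R_2=1$. Weights are written as vectors of $\mathbb R^n$ with zero sum, $Q$ is the root lattice, and $\lambda'=\lambda+\rho$. A triple $(\lambda,\mu;\nu)$ of highest weights is *compatible* if $\lambda+\mu-\nu\in Q$. The function $\mathcal J_n(\alpha,\beta;\gamma)$ of [5] is antisymmetric and compactly supported in $\gamma$.

To $x\in\mathbb R^n$, with mean $\bar x$, we associate $T=\operatorname{diag}(e^{2\pi i(x_j-\bar x)})$, and we write $R_n(x)$ or $R_n(T)$. We set
$$\operatorname{sinc}d=\frac{\sin\pi d}{\pi d},\qquad f(x)=\prod_{i<j}\operatorname{sinc}(x_i-x_j).$$
The letters $c,C$ denote positive constants independent of $n$.

### 1.2 Some formulae from earlier papers

By [5, sec. 2.2 and Theorem 1], every compatible triple satisfies
$$\mathcal J_n(\lambda',\mu';\nu')=\int_{\mathrm{SU}(n)}dT\,\chi_\lambda\chi_\mu\chi_\nu^*\,R_n,\qquad R_n(x)=\sum_{p\in\mathbb Z^n/\mathbb Z(1,\dots,1)}f(x+p).\tag{1}$$
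For even $n$ there is a second relation. It holds when $(\lambda',\mu';\nu')$ is compatible, and has $R_n$ replaced by $\widehat R_n(x)=\sum_p(-1)^{p_1+\dots+p_n}f(x+p)$.

Poisson summation gives [8, 11]
$$R_n(x)=\sum_{\tau\in Q}b(\tau)\,e^{2\pi i\tau\cdot x}.\tag{2}$$
Here $b$ is the box spline of the positive roots. It is even, symmetric and continuous. It is positive in the interior of the convex hull of the Weyl orbit of $\rho$, and zero elsewhere. In particular $|R_n|\le R_n(0)=1$.

From [5, sec. 4.2] we also take
$$R_3=1,\qquad R_4=\frac{8+|\operatorname{tr}T|^2}{24},\qquad R_5=\frac7{72}+\frac{|\operatorname{tr}T|^2}{40}+\frac{|\operatorname{tr}\Lambda^2T|^2}{360}.\tag{3}$$

The *Coxeter class* consists of the matrices whose eigenvalues form a regular $n$-gon. It is represented by $x=\rho/n$. We define
$$L_n:=n\,f(\rho/n)=\frac{n^{1+n^2/2}}{(2\pi)^{n(n-1)/2}\prod_{j=1}^{n-1}j!}\,.\tag{4}$$

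## 2. From points on a circle to the positivity of $R_n$

The series in (1) has terms of both signs. We show that $n$ positive terms outweigh all the others.

### 2.1 Lifts and windows

By symmetry, periodicity and continuity, it is enough to consider $x_1<\dots<x_n<x_1+1$. Put $x_{i+n}=x_i+1$, and call $g_t=x_{t+1}-x_t$ the *gaps*.

A *lift* is a set $A\subset\mathbb Z$ with one element in each class modulo $n$, taken up to translation by $n$. Its points sit at the positions $x_a$, $a\in A$, which we sort as $y_1<\dots<y_n$. Lifts index the terms of (1). Writing $f(A)=f(y)$, we have
$$|f(A)|=\frac{S}{\Delta(A)},\qquad \Delta(A)=\prod_{i<j}(y_j-y_i),\tag{5}$$
where $S>0$ does not depend on $A$.

For $i<j$ write $y_j-y_i=k_{ij}+\phi_{ij}$, with $k_{ij}=k_{ji}$ an integer and $0<\phi_{ij}<1$. We use the following terms.

- The pair $(i,j)$ is *far* if $k_{ij}\ge1$. The number of far pairs is $\ell(A)$.
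- A point is *central* if it belongs to no far pair. The number of non-central points is $m(A)$.
- A triple $i<l<j$ has a *carry* if $\phi_{il}+\phi_{lj}>1$. The pair $(i,j)$ is then far. For given $(i,j)$, the number of such $l$ is $c_{ij}$.

These data do not depend on $x$, and they are invariant under the *rotation* $A\mapsto A+1$.

The lifts with no far pair are the $n$ *windows* $A_t=\{t+1,\dots,t+n\}$. We put
$$f_t=f(A_t)>0,\qquad M=\sum_{t\in\mathbb Z/n}f_t .$$
A family of probability vectors $\theta(A)$ on $\mathbb Z/n$ is *equivariant* if $\theta_{t+1}(A+1)=\theta_t(A)$.

**Lemma 1.** *Suppose that $|f(A)|\le E(A)\prod_tf_t^{\theta_t(A)}$ on a rotation invariant set $\mathcal S$ of lifts, with $E$ invariant and $\theta$ equivariant. Then*
$$\sum_{A\in\mathcal S}|f(A)|\le\frac Mn\sum_{A\in\mathcal S}E(A).$$

*Proof.* Bound the geometric mean by $\sum_t\theta_t(A)f_t$. The coefficient $\sum_AE(A)\theta_t(A)$ of $f_t$ is independent of $t$, and these $n$ coefficients add up to $\sum_AE(A)$. ∎

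### 2.2 Arc systems and folding

Regard the $x_i$ as points of $\mathbb R/\mathbb Z$. An *arc system* $\Gamma$ chooses, for each pair of points, one of the two arcs joining them. Let $D(\Gamma)$ be the product of the lengths $|e|$ of the chosen arcs. Within a triple of points, an arc is *long* if it contains the third point, and *short* otherwise. We call $\Gamma$ *proper* if every triple has a long arc.

A lift $A$ defines two arc systems. In $\Gamma^+(A)$, the pair $i<j$ receives the arc of length $\phi_{ij}$ running upwards from $y_i$ to $y_j$. In $\Gamma^-(A)$, the arcs of the far pairs are replaced by their complements. We write $D(A)=D(\Gamma^+(A))$, so that $D(A_t)=\Delta(A_t)$.

Both systems are proper, as one sees on a triple $i<l<j$.

- Without a carry, the only long arc in $\Gamma^+$ is $ij$. It stays long in $\Gamma^-$ unless $(i,j)$ is far. In that case $(i,l)$ or $(l,j)$ is far, and its arc becomes long.
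- With a carry, the long arcs in $\Gamma^+$ are $il$ and $lj$. The arc $ij$ becomes long in $\Gamma^-$.

Given $\Gamma$ and a point $s$, unroll on the real line the $n-1$ arcs that have $s$ as an end. This puts every other point at distance less than 1 from $s$. It defines a lift $\Gamma_s$, the *folding* of $\Gamma$ at $s$.

**Lemma 2.** *If $\Gamma$ is proper, then*
$$\prod_sD(\Gamma_s)=D(\Gamma)^n\prod_{\substack{\text{triples with at least}\\ \text{two long arcs}}}\ \prod_{e\text{ long}}\frac{1-|e|}{|e|}.$$
*Each triple contributes a factor at most 1. A triple with two long arcs and a short arc of length $\phi$ contributes at most $\big(\frac{1-\phi}{1+\phi}\big)^2$.*

*Proof.* Consider the arc of a pair $\{u,v\}$ in $\Gamma^+(\Gamma_s)$. If $s\in\{u,v\}$, it is the arc chosen by $\Gamma$. Otherwise it contains $s$ exactly when $u$ and $v$ are placed on opposite sides of $s$, at mutual distance less than 1. This happens exactly when the arcs $su$ and $sv$ of $\Gamma$ are both short in $\{s,u,v\}$.

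Let $s$ run over a triple, $\{u,v\}$ being the two other points. If the triple has one long arc, we recover its own three arcs. If it has at least two, we get its three short arcs. Since each pair lies in $n-2$ triples, the identity follows.

Let $\alpha,\beta,\phi$ be the lengths of the short arcs of a triple, so that $\alpha+\beta+\phi=1$. With two long arcs, complementary to the first two, the factor is
$$\frac{\alpha\beta}{(1-\alpha)(1-\beta)}=\frac{\alpha\beta}{\alpha\beta+\phi}\le\Big(\frac{1-\phi}{1+\phi}\Big)^2,$$
because $\alpha\beta\le(1-\phi)^2/4$. With three long arcs it is $\alpha\beta\phi/[(\beta+\phi)(\alpha+\phi)(\alpha+\beta)]\le1/8$. ∎

Write $A^{(s)}=\Gamma^+(A)_s$. This lift is obtained by moving each point towards $s$ by an integer, keeping it on the same side of $s$.

Iterate $A\mapsto A^{(s)}$, with $s$ chosen uniformly at each step. Windows are fixed, and folding at the lowest point produces a window, so the process almost surely ends at a window. Let $\theta_t(A)$ be the probability that it ends at $A_t$. The family $\theta$ is equivariant.

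The function $\log D$ takes finitely many values, and by Lemma 2 its expectation does not increase along the process. Hence
$$\prod_t\Delta(A_t)^{\theta_t(A)}\le D(A).\tag{6}$$

**Remark.** This random choice of a window was suggested by the hook walk and Kerov's transition measure [9, 10]. The counting over triples resembles the analysis of pivoting algorithms in [1].

### 2.3 Comparing a lift with the windows

For a far pair we drop the indices on $k,\phi,c$ and put $v=(k+1)\phi/(k+\phi)\in(0,1)$. Then
$$\frac{\phi}{k+\phi}=\frac v{k+1},\qquad\frac{1-\phi}{k+\phi}=\frac{1-v}k,\qquad\frac{1-\phi}{1+\phi}\le1-v.$$

Suppose that $A$ is not a window, and let $m=m(A)$. A central point $s$ has $A^{(s)}=A$. Thus $\theta(A)$ is the average of $\theta(A^{(s)})$ over the $m$ non-central points. Cancel the factors of the central points in Lemma 2, and apply (6) to the remaining $A^{(s)}$. This gives
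$$\prod_t\Delta(A_t)^{\theta_t(A)}\le D(A)\prod_{\rm far}\Big(\frac{1-\phi}{1+\phi}\Big)^{2c/m}.$$
By (5),
$$|f(A)|\le\prod_tf_t^{\theta_t(A)}\prod_{\rm far}\frac{v(1-v)^{2c/m}}{k+1}.\tag{7}$$

Next let $\theta^-(A)$ be the average of $\theta(\Gamma^-(A)_s)$ over all $s$. It is equivariant. Lemma 2 and (6) give $\prod_t\Delta(A_t)^{\theta^-_t(A)}\le D(\Gamma^-(A))$, that is,
$$|f(A)|\le\prod_tf_t^{\theta^-_t(A)}\prod_{\rm far}\frac{1-v}{k}.\tag{8}$$

Multiply the power $5/6$ of (7) by the power $1/6$ of (8), and use $m\le n$. Each far pair contributes at most
$$(k+1)^{-5/6}k^{-1/6}\,\big[v^{5/6}(1-v)^{1/6}\big]^{1-c/n}\big[v^{5/6}(1-v)^{11/6}\big]^{c/n}.$$
The maximum of the first bracket is $5^{5/6}/6$. The maximum of the second is that number times $(6^611^{11}/16^{16})^{1/6}<3/10$. We have proved the following, which is trivial for windows.

**Proposition 1.** *Put $q=3/10$, $w_0=1$, and $w_k=\frac{5^{5/6}}6(k+1)^{-5/6}k^{-1/6}$ for $k\ge1$. The hypothesis of Lemma 1 holds on the set of all lifts, with the vectors $\frac56\theta+\frac16\theta^-$ and*
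$$E(A)=\prod_{i<j}w_{k_{ij}}\,q^{c_{ij}/n}.$$

### 2.4 Summation over the lifts

Let $C_s$ be the number of carry triples with middle point $s$. It is also the number of far pairs of $A^{(s)}$. The arithmetic–geometric mean inequality gives
$$E(A)=\prod_s\xi_s^{1/n}\le\frac1n\sum_s\xi_s,\qquad\xi_s=q^{C_s}\prod_{u\ne s}w_{k_{su}}^{n/2}.\tag{9}$$

A pair $(A,s)$ is specified by three independent data:

- the class of $s$ modulo $n$;
- a word of length $n-1$ telling, for the classes $s+1,\dots,s+n-1$, whether the point lies above or below $s$;
- the $n-1$ integers $k_{su}\ge0$.

Two points are far in $A^{(s)}$ exactly when they correspond to a letter "below" preceding a letter "above". So $C_s$ counts the inversions of the word, and the sum over words gives Gaussian binomials:
$$\frac1n\sum_AE(A)\le G_n(1+\beta_n)^{n-1},\qquad G_n=\frac1n\sum_{j=0}^{n-1}\binom{n-1}j_q,\quad\beta_n=\sum_{k\ge1}w_k^{n/2}.\tag{10}$$

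We now bound these constants. First,
$$\beta_6\le\frac{5^{5/2}}{216}\Big(2^{-5/2}+\sqrt{3/2}\,\big(\zeta(3)-\tfrac98\big)\Big)<0.071 .$$
Since $w_k\le w_1<0.36$ for $k\ge1$, we get $\beta_n\le0.071\cdot0.6^{\,n-6}$ for $n\ge6$.

Next, $G_6=(1+1.4251+1.553359)/3$. Every Gaussian binomial is at most $\prod_{j\ge1}(1-q^j)^{-1}<1.633$, and the two extreme ones equal 1. Hence $G_n\le(2+1.633(n-2))/n$. We obtain these upper bounds:

| $n$ | 6 | 7 | 8 | $\ge9$ |
|---|---|---|---|---|
| $G_n$ | 1.3262 | 1.4522 | 1.475 | 1.633 |
| $(1+\beta_n)^{n-1}$ | 1.4092 | 1.2845 | 1.196 | 1.131 |

Each product is less than $1.87$. The windows alone contribute $M$, so Lemma 1 yields:

**Proposition 2.** *For $n\ge6$ one has $\sum_A|f(A)|\le1.87\,M$. Consequently $R_n\ge0.13\,M$.*

### 2.5 The contribution of the windows

It remains to bound $M$ from below. Jensen's inequality, with the gaps as weights, gives
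$$\log M\ge\Phi:=\sum_tg_t\log\frac{f_t}{g_t}.$$
Two points at distance $d=x_j-x_i$, with $1\le i<j\le n$, are at distance $1-d$ in windows of total weight $d$. Therefore
$$\Phi=\sum_{i<j}h(x_j-x_i)-\sum_tg_t\log g_t,\qquad h(d)=(1-d)\log\operatorname{sinc}d+d\log\operatorname{sinc}(1-d).$$
Differentiating twice,
$$h''(d)=\frac1{d(1-d)}-U(d),\qquad U(d)=\sum_{p\in\mathbb Z\setminus\{0,-1\}}\frac1{(d+p)^2}.$$

The function $U$ is a power series in $z=(1-2d)^2$ with positive coefficients. It increases from $\pi^2-8$ at $z=0$ to $\pi^2/3-1<2.29$ at $z=1$. So $U\le\pi^2-8+z$ by convexity, while $1/(d(1-d))\ge4+4z$. It follows that
$$h''(d)>2.13,\qquad h''(d)-\frac1d>-1.29,\qquad h''(d)>\frac{0.42}{d(1-d)}.\tag{11}$$

Up to a translation, write $x_i=(i+u_i)/n$, with $u$ periodic and $\sum_{i=1}^nu_i=0$. The Coxeter class is $u=0$, where $\Phi=\log M=\log L_n$. Since $\Phi$ is invariant under cyclic shifts of $u$, its gradient vanishes there.

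Differentiate along the segment from $0$ to $u$. Use the second bound of (11) for the $n$ pairs adjacent on the circle, noting that $h(d)=h(1-d)$, and the first bound for the other pairs. This gives
$$n^2\Phi''\ge2.13\sum_{i<j}(u_i-u_j)^2-3.42\sum_t(u_{t+1}-u_t)^2\ge(2.13\,n-13.68)\,|u|^2,\tag{12}$$
where $|u|$ is the Euclidean norm.

For $n\ge7$, $\Phi$ is thus convex on this segment, and $M\ge L_n$.

For $n=6$ we have $|u|^2\le35/2$, the value at the vertices of the simplex of gaps. Then (12) gives $M\ge e^{-0.21875}L_6>0.8\,L_6$.

For $n\le5$ we use (3), together with $L_3<0.85$, $L_4<0.36$ and $L_5<0.1$. With Proposition 2, all cases are now covered.

**Theorem 1.** *For every $n\ge3$ and every $T\in\mathrm{SU}(n)$,*
$$R_n(T)\ge\frac{L_n}{10}>0 .$$

## 3. From $\mathcal J_n$ to Littlewood–Richardson coefficients

### 3.1 A zero-free strip

The range of the inverse kernel is governed by the complex zeros of $R_n$.

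**Lemma 3.** *If $f_t$ is the largest window term, then $g_t\ge c\,n^{-2}$.*

*Proof.* Put the origin in the middle of the gap $g_t$, so that the window lies in $(0,1)$. Let $r_j\ge g_t/2$ be the distance on the circle from the point $j$ to the origin.

For $g_t/2<\delta<1/4$, let $B_+$ and $B_-$ be the non-empty sets of points in $(0,\delta)$ and $(1-\delta,1)$. Raising $B_+$ by 1, or lowering $B_-$ by 1, produces another window, whose $\Delta$ is at least as large. With $d_{ij}$ the distances in $A_t$, this means
$$\frac1{|B_\pm|}\sum_{i\in B_\pm,\ j\notin B_\pm}\log\frac{1-d_{ij}}{d_{ij}}\ge0 .$$
Add the two inequalities. Pairs in $B_+\times B_-$ have $d_{ij}>1-2\delta$. A point at $p\in(\delta,1-\delta)$ contributes at most $\log\frac{(p+\delta)(1-p+\delta)}{(p-\delta)(1-p-\delta)}$. So for almost every $\delta$,
$$\#\{j:r_j<\delta\}\,\log\frac{1-2\delta}{2\delta}\le2\sum_{r_j>\delta}\log\frac{r_j+\delta}{r_j-\delta}.$$

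Integrate against $\delta^{-3/2}d\delta$. The right side gives at most $C_1\sum_jr_j^{-1/2}$. On the left, each point with $r_j\le r_0$ gives at least $(C_1+1)r_j^{-1/2}$, if $r_0$ is a small enough constant. Hence
$$\sum_{r_j\le r_0}r_j^{-1/2}\le C_1nr_0^{-1/2}.$$
Since $\min_j r_j=g_t/2$, the claim follows. ∎

**Proposition 3.** *For real $x$ and $\zeta\in\mathbb C^n$ with $\|\zeta\|_\infty\le c\,n^{-6}$, one has $|R_n(x+\zeta)|\ge R_n(x)/2$.*

*Proof.* By Theorem 1 and compactness we may assume $n\ge6$, and by continuity we may take $x$ as in sec. 2.1. Put $\tilde x_i=(1-\delta)x_i+\delta i/n$, with $\delta=c_1n^{-4}$ and $c_1$ small.

Let $d$ and $\tilde d$ be corresponding differences in $(0,1)$. Then $|d-\tilde d|\le\delta$, and concavity gives $\sin\pi\tilde d\ge(1-\delta)\sin\pi d+2\delta/n$. For complex $z$ with $|z|\le\delta/2n$, it follows that $|\sin\pi(d+z)|\le(1+C\delta)\sin\pi\tilde d$. Therefore
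$$|\operatorname{sinc}(d+p+z)|\le(1+C\delta)\,|\operatorname{sinc}(\tilde d+p)|\qquad(p\in\mathbb Z).$$
For $|d+p|\ge\frac12$ this comes from comparing denominators. For $|d+p|<\frac12$ it holds because $\log\operatorname{sinc}$ is Lipschitz on the disc of radius $3/4$.

By Proposition 2, $|R_n(x+\zeta)|\le CM(\tilde x)$ whenever $\|\zeta\|_\infty\le\delta/4n$.

Let $f_t$ be the largest window term at $\tilde x$. By Lemma 3, all distances in this window stay below $1-cn^{-2}$ on the segment from $\tilde x$ to $x$. There $|(\log\operatorname{sinc})'|\le Cn^2$, so $\log f_t$ varies by at most $Cn^4\delta\le C$. Thus
$$M(\tilde x)\le nf_t(\tilde x)\le Cnf_t(x)\le CnR_n(x).$$
The Schwarz lemma now gives $|R_n(x+\zeta)-R_n(x)|\le Cn^6\|\zeta\|_\infty R_n(x)$, and the proposition follows. ∎

### 3.2 The inverse relation

Fix $\lambda$ and $\mu$, and write $e^\gamma$ for $e^{2\pi i\gamma\cdot x}$. Define $\widetilde N$ on $\lambda+\mu+\rho+Q$ by
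$$\chi_\lambda\chi_\mu\sum_{\sigma\in S_n}\varepsilon_\sigma e^{\sigma\rho}=\sum_\gamma\widetilde N(\gamma)e^\gamma .$$
By Weyl's character formula, $\widetilde N$ is antisymmetric and $\widetilde N(\nu')=N_{\lambda\mu}^\nu$. Relation (1) is then equivalent to
$$\sum_{\gamma\in\lambda+\mu+\rho+Q}\mathcal J_n(\lambda',\mu';\gamma)\,e^\gamma=R_n\sum_\gamma\widetilde N(\gamma)\,e^\gamma .\tag{13}$$
Indeed both sides are antisymmetric, and (1) equates their coefficients at strictly dominant $\gamma$. Theorem 1 allows us to divide by $R_n$.

**Theorem 2.** *Let $n\ge3$ and write $1/R_n=\sum_{\tau\in Q}a(\tau)e^\tau$.*

1. *Every compatible triple satisfies*
$$N_{\lambda\mu}^\nu=\sum_{\tau\in Q}a(\tau)\,\mathcal J_n(\lambda',\mu';\nu'+\tau),\tag{14}$$
*where only finitely many terms are non-zero. The kernel depends only on $n$, has sum 1, and obeys*
$$|a(\tau)|\le20\,L_n^{-1}\exp\big(-c\,n^{-6}\|\tau\|_1\big).$$
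2. *No other summable function on $Q$ satisfies (14) for all compatible triples. For $n\ge4$ the support of $a$ is infinite.*
3. *For even $n$, no summable function on $\rho+Q$ satisfies the analogue of (14) for all compatible triples. Thus the second relation of [5] has no summable inverse.*

*Proof.* Formula (14) follows from (13), since $a$ is even. The sum of $a$ is $1/R_n(0)=1$. To bound $a(\tau)$, shift each variable $x_j$ of its Fourier integral by $-icn^{-6}\operatorname{sign}\tau_j$, and apply Proposition 3 and Theorem 1.

Suppose that a summable $\tilde a$ satisfies (14). Take $\mu=0$, $\lambda=j\rho$ and $\nu=\lambda+\kappa$, with $\kappa\in Q$ fixed and $j$ large. By (2) and (13),
$$\delta_{\kappa,0}=\sum_\sigma\varepsilon_\sigma\sum_\tau\tilde a(\tau)\,b(\kappa+\tau+\lambda'-\sigma\lambda').$$
As $j\to\infty$, the terms with $\sigma\ne1$ tend to zero. Hence $R_n\sum_\tau\tilde a(\tau)e^{-\tau}=1$, and $\tilde a=a$.

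If $a$ had finite support, $R_n$ would be an invertible Laurent polynomial, hence a monomial. But for $n\ge4$, $b$ is positive both at $0$ and at the roots.

In part 3 the same argument, applied to the second relation, would make $\widehat R_n$ invertible among continuous functions. This is impossible, because $\widehat R_n$ is real and changes sign under $x_1\mapsto x_1+1$. ∎

### 3.3 Consequences of Theorems 1 and 2

Put $R_n^{\min}=\min R_n$. For fixed $\lambda,\mu$, let $\|N\|^2=\sum_\nu(N_{\lambda\mu}^\nu)^2$.

**(i) A finite-difference formula for all triples.** Let
$$(\mathcal LF)(\gamma)=F(\gamma)-\sum_\tau b(\tau)F(\gamma+\tau)$$
act on the last argument of $\mathcal J_n$. Its symbol is $1-R_n$. For every compatible triple and every $K\ge1$,
$$\Big|N_{\lambda\mu}^\nu-\sum_{j<K}\mathcal L^j\mathcal J_n(\lambda',\mu';\nu')\Big|=\Big|\int dT\,\chi_\lambda\chi_\mu\chi_\nu^*(1-R_n)^K\Big|\le(1-R_n^{\min})^K\,\|N\|.$$
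McSwiggen [11] proved that a fixed truncation of this series is exact for his generic triples. The full series converges geometrically to $N_{\lambda\mu}^\nu$ with no such hypothesis.

**(ii) Volumes control multiplicities.** Parseval's identity applied to (13) gives, with a sum over compatible $\nu$,
$$R_n^{\min}\,\|N\|\le\Big(\sum_\nu\mathcal J_n(\lambda',\mu';\nu')^2\Big)^{1/2}\le\|N\| .$$
The lower constant is at least $L_n/10$, whatever $\lambda$ and $\mu$. Convolution by $a$ has norm exactly $1/R_n^{\min}$ on $\ell^2(Q)$.

**(iii) Cardinal interpolation.** Since its symbol (2) does not vanish, cardinal interpolation with the centred box spline of $A_{n-1}$ is correct in every rank.

This does not follow from the unimodularity of the root system. Consider the unimodular system made of the three basis vectors of $\mathbb R^3$, each repeated $k$ times, and their sum taken once. At $x=(\frac25,\frac25,\frac25)$ and for large $k$, the series for its symbol is dominated by the term $p=0$. That term has the sign of $\operatorname{sinc}\frac65<0$.

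## 4. On the minimum of $R_n$

We now determine the best constant in Theorem 1 for large $n$.

### 4.1 Lifts with many far pairs

**Lemma 4.** *For each $K\ge1$ there is a constant $C_K$ such that $\sum_{\ell(A)\ge K}|f(A)|\le C_Kn^{-K}M$ for all $n\ge6$.*

*Proof.* If $A$ has no central point, every $s$ has some $k_{su}\ge1$. By Lemma 1 and (9), these lifts contribute at most
$$G_n\big((1+\beta_n)^{n-1}-1\big)M=O(n\,0.6^n)\,M.$$

If $A$ has a central point, let $s$ be the lowest one. Then $A=A^{(s)}$, and the word of sec. 2.4 does not end with "below". Such a word is determined by the Young diagram of its inversions, which has $\ell=\ell(A)$ boxes. Hence there are at most $\mathsf p(\ell)$ rotation orbits with a given $\ell$, where $\mathsf p$ is the partition function.

Moreover $m=m(A)$ is the number of rows plus the number of columns of the diagram, so $m\le\ell+1$. Each far pair has $k=1$ and $c\ge n-m$. Since $v(1-v)^r\le1/(1+r)$, it contributes at most $m/2n$ to (7).

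For $\ell\ge K$ we have $(m/2n)^\ell\le2^{-\ell}(\ell+1)^Kn^{-K}$. Lemma 1 concludes the proof, because $\sum_\ell\mathsf p(\ell)(\ell+1)^K2^{-\ell}$ converges. ∎

In particular $R_n=M(1+O(1/n))$, uniformly in $x$.

### 4.2 Away from the Coxeter class

We use the coordinates $u$ of sec. 2.5, take $n$ large, and fix $\eta=1/400$. Let $r_{ij}$ be the cyclic distance between $i$ and $j$.

When $\|u\|_\infty\le\eta$, the last bound of (11) gives $h''\ge n/(3r_{ij})$ for the pairs with $r_{ij}\ge2$. Treating adjacent pairs as before,
$$\Phi''\ge\frac1{3n}\sum_{r_{ij}\ge2}\frac{(u_i-u_j)^2}{r_{ij}}-\frac{5.16}{n^2}|u|^2,$$
the sum being over unordered pairs. Average this with (12) and integrate twice:
$$\Phi(u)-\Phi(0)\ge\frac1{12n}\Big(|u|^2+\sum_{r_{ij}\ge2}\frac{(u_i-u_j)^2}{r_{ij}}\Big)\ge\frac{\log n}{12n}\,\|u\|_\infty^2 .\tag{15}$$
For the last step, choose $i$ with $|u_i|=\|u\|_\infty$. Then use $u_j^2+(u_i-u_j)^2/r\ge u_i^2/(r+1)$ and sum over $j$.

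By convexity, $\Phi(u)-\Phi(0)\ge\eta^2\log n/(12n)$ whenever $\|u\|_\infty\ge\eta$. For large $n$ this exceeds the error $O(1/n)$ of Lemma 4. So every minimum of $R_n$ lies in the region $\|u\|_\infty\le\eta$.

### 4.3 Near the Coxeter class

Write $R_n=P+Y$, where $P$ collects the lifts with $\ell(A)<6$.

**The term $P$.** Let $A$ be a lift with $1\le\ell(A)<6$. For $n>10$ it has central points, and then $m(A)\le6$. Its central points are all the integers strictly between $\max A-n$ and $\min A+n$.

Attach to $A$ the window $A_t$ that contains this run and has as many points below it as $A$ has. This rule commutes with rotations. By the count in Lemma 4, each window receives a bounded number of lifts. Thus
$$P=\sum_tf_tF_t,\qquad F_t=1+\sum_{A\text{ attached to }A_t}\pm\frac{\Delta(A_t)}{\Delta(A)} .$$

The sets $A$ and $A_t$ have the same sum. At $u=0$, Weyl's dimension formula therefore gives $\Delta(A)/\Delta(A_t)=\dim V_\kappa$ for a non-zero dominant $\kappa\in Q$. This dimension is at least $n(n-1)$, since every root is a weight of $V_\kappa$.

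Now let $u$ be complex, with $\|u\|_\infty\le2\eta$. In $\Delta(A_t)/\Delta(A)$ the pairs of central points cancel. Each remaining factor has the form $(i-j+u_i-u_j)/n$, and its logarithm differs from its value at $u=0$ by at most $8\eta/|i-j|$. Each of the two determinants has at most 6 non-central points. So the total change of the logarithm is at most
$$2\cdot6\cdot8\eta\cdot2(1+\log n)<\tfrac12(1+\log n).$$
Hence $F_t=1+O(n^{-3/2})$ on this polydisc.

The function $\Psi=\sum_tg_t\log F_t$ is therefore holomorphic and $O(n^{-3/2})$ there. By cyclic invariance its gradient along $\sum u_i=0$ vanishes at the origin. The Schwarz lemma gives
$$|\Psi(u)-\Psi(0)|\le Cn^{-3/2}\|u\|_\infty^2\qquad(\|u\|_\infty\le\eta).\tag{16}$$
For real $u$, Jensen's inequality gives $\log P\ge\Phi+\Psi$, with equality at $u=0$.

**The term $Y$.** On the real segment from $0$ to $u$, with $\|u\|_\infty\le\eta$, all differences of positions stay at distance at least $1/2n$ from the integers. They vary at speed at most $2\|u\|_\infty/n$. So for $j=1,2$, the $j$-th derivative of $f(A)$ along the segment is at most $(Cn^2\|u\|_\infty)^j|f(A)|$ in modulus.

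Apply Lemma 4 with $K=6$, Proposition 2, and the bound $P\ge M/2$. They show that $Y/P=O(n^{-6})$ and that its second derivative is $O(n^{-2}\|u\|_\infty^2)$. Its first derivative vanishes at the origin, again by cyclic invariance.

Since $\log R_n=\log P+\log(1+Y/P)$, we conclude from (15) and (16) that
$$\log R_n\big|_u-\log R_n\big|_{u=0}\ge\Big(\frac{\log n}{12n}-\frac C{n^{3/2}}\Big)\|u\|_\infty^2 .$$
For large $n$ this is positive unless $u=0$. At $u=0$ we have $F_t=1+O(n^{-2})$ and $M=L_n$. We have proved:

**Theorem 3.** *There is an $n_0$ such that, for $n\ge n_0$, the minimum of $R_n$ on $\mathrm{SU}(n)$ is reached on the Coxeter class and nowhere else. Moreover*
$$R_n^{\min}=L_n\big(1+O(n^{-2})\big).$$

In particular, by (4) and Stirling's formula, $\log R_n^{\min}\sim-\frac{n^2}2\big(\log2\pi-\frac32\big)$.

## 5. Low values of $n$

**The case $n=3$.** Here $a=\delta_0$, and (14) is the identity $N_{\lambda\mu}^\nu=\mathcal J_3(\lambda',\mu';\nu')$ of [5].

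**The cases $n=4$ and $n=5$.** The traces in (3) vanish on the Coxeter class, which is therefore minimizing. We get $R_4^{\min}=1/3$ and $R_5^{\min}=7/72\simeq0.0972$, to be compared with $L_4\simeq0.355$ and $L_5\simeq0.0988$. For SU(4), the series of sec. 3.3 (i) converges at least as fast as $(2/3)^K$.

**The case $n=6$.** On the Coxeter class, the expression of [5, sec. 4.2.4] takes the value $1699488/(2^8\,9!)\simeq0.01829$, while $L_6\simeq0.01878$. This gives an independent check of the asymptotic formula.

We expect the Coxeter class to be minimizing for every $n$, but we have not proved it for $6\le n<n_0$, and we have not computed $n_0$. In that range we know, from Theorem 1 and Proposition 2, that $L_n/10\le R_n^{\min}\le1.87\,L_n$. Theorems 1 and 2 hold for all $n\ge3$.
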